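\documentclass{amsart}
\usepackage{mathrsfs,amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\sm}{\setminus}
\newcommand{\inv}{^{-1}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\cl}[1]{\langle #1 \rangle}
\renewcommand{\O}{{\mathscr O}}
\newcommand{\On}{{\mathscr O}^{(n)}}
\newcommand{\Oo}{{\mathscr O}^{(1)}}
\newcommand{\uo}{^{(1)}}
\newcommand{\A}{{\mathscr A}}
\newcommand{\B}{{\mathscr B}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\E}{{\mathscr E}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\G}{{\mathscr G}}
\renewcommand{\H}{{\mathscr H}}
\newcommand{\M}{{\mathscr M}}
\newcommand{\N}{{\mathscr N}}
\renewcommand{\S}{{\mathscr S}}
\DeclareMathOperator{\pol}{Pol}
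\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cf}{cf}

\title[Maximal Symmetric Clones]{Maximal Symmetric Clones And Normalizers Of Precomplete Clones On Infinite Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pinsker proved that a precomplete clone on an infinite set contains all permutations if it is closed under conjugation. We strengthen this theorem in two ways. First, we determine all clones which are maximal among the proper conjugation-closed clones and do not contain all permutations: there are two if the cardinality of the base set is regular, and three if it is singular. Secondly, we show that of any two permutations with disjoint supports which normalize a precomplete clone, at least one belongs to the clone. Moreover, a precomplete clone which is normalized by all permutations of a subset with at least three elements contains these permutations, and the bound three is sharp. We also find the maximal conjugation-closed transformation monoids.
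\end{abstract}

\maketitle

\section{Background and the results}

Fix an infinite set $X$ of cardinality $\kappa$. We write $\On$ for the set of $n$-ary operations on $X$, $\O$ for the set of all finitary operations, and $\S$ for the group of permutations of $X$. The subsets of $\O$ which contain the projections and are closed under composition are called \emph{clones}. They form a lattice $Cl(X)$, whose dual atoms are the \emph{precomplete} clones. A subset of $X$ is \emph{large} iff it has cardinality $\kappa$, and \emph{small} otherwise. The words \emph{co-large} and \emph{co-small} refer to the complement, and \emph{almost all} means all outside some small set. The \emph{support} of $g\in\Oo$ is $\supp(g)=\{x\in X:g(x)\neq x\}$. For any set $I$ and $\rho\subseteq X^I$, the clone $\pol(\rho)$ consists of the operations $f$ which \emph{preserve} $\rho$, meaning that the pointwise composite $f(r_1,\ldots,r_n)$ is in $\rho$ for all $r_1,\ldots,r_n\in\rho$.

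The precomplete clones above $\S$ have been studied by several authors. The first part of the next theorem is due to Heindorf \cite{Hei02} for countable $X$ and to Pinsker \cite{Pin05} in general; the second is due to Gavrilov \cite{Gav65} and to Goldstern and Shelah \cite{GS02}.

\begin{thm}\label{THM:known}
If $\kappa$ is regular, then the precomplete clones containing $\S$ but not $\Oo$ are $\pol(\A)$, $\pol(\B)$, $\pol(\E)$, $\pol(\F)$, and $\pol(\G_\mu)$ for the cardinals $1\leq\mu\leq\kappa$. Here a function $g\in\Oo$ belongs
\begin{itemize}
\item to $\A$ iff $g\inv[\{y\}]$ is small for almost all $y$, and to $\B$ iff this holds for all $y$;
\item to $\E$ iff its range is co-small, and to $\F$ iff it is in $\E$ or constant;
\item to $\G_\mu$ iff $|X\sm g[X\sm A]|\geq\mu$ for all $A\subseteq X$ with $|A|=\mu$.
\end{itemize}
If $\kappa$ is $\aleph_0$ or weakly compact, then precisely two precomplete clones, denoted by $\pol(T_1)$ and $\pol(T_2)$, contain $\Oo$.
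\end{thm}

The \emph{conjugate} of $f\in\On$ by $\gamma\in\S$ is the operation
$$f^\gamma(x_1,\ldots,x_n)=\gamma(f(\gamma\inv(x_1),\ldots,\gamma\inv(x_n))).$$
We say that $\gamma$ \emph{normalizes} a set $\H$ of operations iff $\{f^\gamma:f\in\H\}=\H$, and that $\H$ is \emph{symmetric} iff every permutation normalizes it. Every clone above $\S$ is symmetric. Our starting point is the following converse.

\begin{thm}[Pinsker \cite{Pin06}]\label{THM:Pinsker}
Every symmetric precomplete clone contains $\S$.
\end{thm}

We shall weaken each of the two hypotheses of this theorem, beginning with precompleteness. To decide whether a set of operations generates $\O$ together with its conjugates, one needs the dual atoms of the lattice $Cl_{sym}(X)$ of symmetric clones, and these need not be precomplete. One such dual atom was pointed out in \cite{Pin06} as a consequence of a theorem of Goldstern and Shelah \cite{GS09}: the clone of all $f$ with $f(x,\ldots,x)=x$ for almost all $x$. We are not aware of any other example in the literature, and the survey \cite{GP08} records how little is known about $Cl_{sym}(X)$. To state the complete list, define for $\lambda=1$ and for every infinite cardinal $\lambda\leq\kappa$
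$$
\D_\lambda=\{g\in\Oo:\exists B\subseteq X\ (|B|<\lambda\text{ and }g(x)\in B\cup\{x\}\text{ for almost all }x)\}.
$$
Thus $g\in\D_1$ iff $\supp(g)$ is small, and $g\in\D_\kappa$ iff $g[\supp(g)]$ is small. The example just mentioned is $\pol(\D_1)$.

\begin{thm}\label{THM:dualAtoms}
The dual atoms of $Cl_{sym}(X)$ which do not contain $\S$ are exactly
$$\pol(\D_1),\qquad\pol(\D_{\cf\kappa}),\qquad\pol(\D_\kappa).$$
These are two distinct clones if $\kappa$ is regular, and three if $\kappa$ is singular. None of them is precomplete. A symmetric clone $\C$ equals $\O$ iff $\C\cup\S$ generates $\O$ and $\C$ is contained in none of these clones.
\end{thm}

This implies Theorem \ref{THM:Pinsker}, which is not used in the proof. Since the dual atoms of $Cl_{sym}(X)$ above $\S$ are just the precomplete clones above $\S$, we also obtain the following.

\begin{cor}
If $\kappa$ is $\aleph_0$ or weakly compact, then the dual atoms of $Cl_{sym}(X)$ are the clones of Theorem \ref{THM:known} together with $\pol(\D_1)$ and $\pol(\D_\kappa)$.
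\end{cor}

Next we keep precompleteness and weaken symmetry. It turns out that two permutations can take the place of the whole group $\S$.

\begin{thm}\label{THM:two}
Let $\alpha,\beta\in\S$ have disjoint supports and normalize a clone $\C$. If each of $\C\cup\{\alpha\}$ and $\C\cup\{\beta\}$ generates $\O$, then $\C=\O$. In particular, a precomplete clone normalized by $\alpha$ and $\beta$ contains $\alpha$ or $\beta$.
\end{thm}

For $A\subseteq X$, let $\Sym(A)$ be the group of those permutations of $X$ whose support lies in $A$. Theorem \ref{THM:Pinsker} is the case $A=X$ of the first statement below.

\begin{thm}\label{THM:groups}
Let $\C$ be a precomplete clone.
\begin{enumerate}
\item If $A\subseteq X$, $|A|\geq 3$, and $\Sym(A)$ normalizes $\C$, then $\Sym(A)\subseteq\C$.
\item If $\C$ is normalized by a simple group $G\leq\S$ which has two non-identity elements with disjoint supports, then $G\subseteq\C$.
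\item If $\C$ has at most $\kappa$ conjugates, then $\Sym(A)\subseteq\C$ for some co-small $A$. If $X$ is countable, then $\C$ has fewer than $2^{\aleph_0}$ conjugates iff $\Sym(A)\subseteq\C$ for some cofinite $A$.
\end{enumerate}
\end{thm}

On every infinite set, statement (1) fails for $|A|=2$ (Proposition \ref{PROP:sharp}). The same example shows that a single permutation would not suffice in Theorem \ref{THM:two}.

Finally we consider \emph{unary clones}, that is, submonoids of $\Oo$. The precomplete submonoids containing $\S$ are listed in \cite{Gav65} for countable $X$ and in \cite{Pin05} for all infinite $X$, and by \cite{Pin06} no other precomplete submonoid is symmetric. Here, passing to the lattice of symmetric monoids produces no new dual atoms.

\begin{thm}\label{THM:monoids}
If $\M\subseteq\Oo$ is a symmetric monoid and $\M\cup\S$ generates $\Oo$, then $\M=\Oo$. Hence the dual atoms of the lattice of symmetric submonoids of $\Oo$ are exactly the precomplete submonoids containing $\S$.
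\end{thm}

Two ideas in our proofs come from \cite{Pin06}. A permutation normalizing a clone can be pushed through any term to the variables; and if the permutation and the clone together generate $\O$, then the clone interpolates every operation on the fixed points of the permutation. See Lemma \ref{LEM:one}(1).

\subsection{Notation}
The clone generated by $\H\subseteq\O$ is $\cl{\H}$, and $\H\uo=\H\cap\Oo$. We write $gh$ for $g\circ h$ and extend this notation to products of sets of functions. The \emph{fibres} of a function are the non-empty preimages of points. For $\gamma\in\S$, $f\in\On$ and $r_1,\ldots,r_n\in X^I$ we have
\begin{equation}\label{EQ:push}
\gamma f(r_1,\ldots,r_n)=f^\gamma(\gamma r_1,\ldots,\gamma r_n).
\end{equation}
We often use that a bijection between two co-large sets extends to a permutation of $X$. We also rely on the following observation throughout.

\begin{lem}\label{LEM:full}
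Let $\rho\subseteq X^I$ be preserved by a set of operations which generates $\O$. Then every operation preserves $\rho$. If moreover some $r_1,\ldots,r_n\in\rho$, $n\geq1$, separate the points of $I$, then $\rho=X^I$.
\end{lem}
\begin{proof}
The first claim holds because $\pol(\rho)$ is a clone. If $(r_1,\ldots,r_n):I\to X^n$ is injective, then every element of $X^I$ equals $f(r_1,\ldots,r_n)$ for some $f\in\On$.
\end{proof}

\section{Unary clones: The proof of Theorem \ref{THM:monoids}}

Fix a partition of $X$ into six large sets $X_1,\ldots,X_6$, which we call \emph{blocks}. The first lemma is a well-known fact on symmetric groups (cf.\ \cite{DNT86}); we prove the form that we need.

\begin{lem}\label{LEM:blocks}
There are sets $A_1,\ldots,A_k$, each the union of two blocks, such that
$\S=\Sym(A_1)\cdots\Sym(A_k)$.
\end{lem}
\begin{proof}
We show that whenever $U,V\subseteq X$ and $W=U\cap V$ is large,
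$$\Sym(U\cup V)=\Sym(V)\Sym(U)\Sym(V)\Sym(U)\Sym(V).$$
The lemma follows by applying this to $U=X_1\cup\ldots\cup X_j$ and $V=X_j\cup X_{j+1}$ for $j=2,\ldots,5$.

Let $\sigma\in\Sym(U\cup V)$ and $Z=\sigma[U\sm V]$. There is $\tau_0\in\Sym(V)$ such that $U\sm\tau_0[Z]$ is large: if the identity does not work, then $V\sm Z$ is large, and we move a large part of it into $W$. Choose $\tau_1\in\Sym(U)$ mapping $U\cap\tau_0[Z]$ onto a subset of $W$ with large complement in $W$. Then $\tau_1\tau_0[Z]$ is a subset of $V$ with large complement in $V$, so some $\tau_2\in\Sym(V)$ maps it onto a subset of $W$ with large complement in $W$. Now $U\sm V$ and its image under $\tau_2\tau_1\tau_0\sigma$ are both subsets of $U$ with large complement in $U$. Hence there is $\tau_3\in\Sym(U)$ such that $\tau_3\tau_2\tau_1\tau_0\sigma$ fixes $U\sm V$ pointwise, and thus lies in $\Sym(V)$.
\end{proof}

The sets $A_1,\ldots,A_k$ remain fixed in this section and the next.

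\begin{lem}\label{LEM:absorb}
Let $\M\subseteq\Oo$ be a symmetric monoid, and let $g_i\in\M$ be constant on $A_i$ for $1\leq i\leq k$. Then $h=g_k\cdots g_1$ satisfies $h\S\subseteq\M$.
\end{lem}
\begin{proof}
Write a given $\sigma\in\S$ as $\sigma_1\cdots\sigma_k$ with $\sigma_i\in\Sym(A_i)$. Then $g_i=g_i\sigma_i\inv$. Since $\gamma\M=\M\gamma$ for all $\gamma\in\S$, we get
$$h\in\M\sigma_k\inv\cdots\M\sigma_1\inv=\M\sigma_k\inv\cdots\sigma_1\inv=\M\sigma\inv,$$
that is, $h\sigma\in\M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:monoids}]
By symmetry $\S\M$ is a monoid, so the hypothesis says that $\S\M=\Oo$. As $A_i$ is co-large, some surjection $X\to X$ is constant on $A_i$. Write it as $\gamma_ig_i$ with $\gamma_i\in\S$ and $g_i\in\M$; then $g_i$ too is surjective and constant on $A_i$. The function $h$ of Lemma \ref{LEM:absorb} is therefore surjective, and
$$\M\supseteq h\S\M=h\Oo=\Oo.$$
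Consequently a proper symmetric monoid $\M$ lies in the proper symmetric monoid $\S\M$, and equals it if $\M$ is a dual atom. Since all monoids above $\S$ are symmetric, the second statement follows.
\end{proof}

\section{Maximal symmetric clones: The proof of Theorem \ref{THM:dualAtoms}}

We have to understand the symmetric clones $\C$ with $\cl{\C\cup\S}=\O$. To this end we look at the functions which can be pieced together from finitely many unary members of $\C$.

\begin{defn}
For $\H\subseteq\Oo$, let $\H^*$ be the set of all $u\in\Oo$ for which there are $g_1,\ldots,g_n\in\H$ such that $u(x)\in\{g_1(x),\ldots,g_n(x)\}$ for almost all $x$.
\end{defn}

Directly from the definitions, $(\H^*)^*=\H^*$ and $\D_\lambda^*=\D_\lambda$. If $\C$ is a symmetric clone and $\M=\C\uo$, then $\M^*$ is symmetric. It is also preserved by $\C$: if $u_1,\ldots,u_n$ are pieced together from a finite set $\H\subseteq\M$ and $f\in\C$, then $f(u_1,\ldots,u_n)$ is pieced together from the functions $f(g_1,\ldots,g_n)$ with $g_i\in\H$.

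\begin{prop}\label{PROP:large}
Let $\C$ be a symmetric clone with $\cl{\C\cup\S}=\O$. If $\C\uo\nsubseteq\D_\kappa$, then $\C=\O$.
\end{prop}
\begin{proof}
Set $\M=\C\uo$. We first show that $\M^*=\Oo$. Take $g\in\M\sm\D_\kappa$, and a large $Y_0\subseteq\supp(g)$ on which $g$ is injective. The graph with the edges $\{y,g(y)\}$, $y\in Y_0$, has degree at most two, so it can be properly coloured with three colours. One colour class meets $Y_0$ in a large set; split this set into two large parts and let $Y$ be one of them. Then $g$ is injective on $Y$, the sets $Y$ and $g[Y]$ are disjoint, and their union is co-large.

Let $\sigma$ be an involution without fixed points. We can partition $X$ into four large sets which $\sigma$ interchanges in pairs. For each of these sets $Y'$ there is $\gamma\in\S$ with $\gamma[Y]=Y'$ and $\gamma g(y)=\sigma\gamma(y)$ for all $y\in Y$, and then $g^\gamma$ agrees with $\sigma$ on $Y'$. So at every point $\sigma$ agrees with one of four members of $\M$, and it follows that $\sigma$ preserves $\M^*$. By the theorem of Schreier, Ulam and Baer (\cite{SU33}, \cite{Bae34}), the conjugates of any permutation with large support generate $\S$. Hence $\S$ preserves $\M^*$. As $\id\in\M^*$, Lemma \ref{LEM:full} gives $\M^*=\Oo$.

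Now choose pairwise disjoint large sets $Z$ and $Y_z$, $z\in Z$, and a function which has the value $z$ on $Y_z$ for every $z\in Z$. This function is in $\M^*$. Applying the pigeonhole principle twice, we find $g'\in\M$ and a large $Z'\subseteq Z$ such that for every $z\in Z'$, the function $g'$ has the value $z$ on a large set $Y'_z\subseteq Y_z$. Pick $z_0\in Z'$, set $P=Y'_{z_0}$ and $R=Z'\sm\{z_0\}$, and let $Q$ consist of one point from each $Y'_z$ with $z\in R$. Then $P,Q,R$ are pairwise disjoint large sets with co-large union, $g'$ is constant on $P$, and $g'$ maps $Q$ bijectively onto $R$. By symmetry, $\M$ contains such a function for every triple of pairwise disjoint large sets with co-large union.

Choose blocks $B_1,\ldots,B_{k+1}$ such that $A_i,B_i,B_{i+1}$ are pairwise disjoint for all $1\leq i\leq k$. This can be done step by step, since $B_{i+1}$ only has to avoid $A_i$, $B_i$ and (if $i<k$) $A_{i+1}$, that is, at most five blocks. Let $g_i\in\M$ be constant on $A_i$ and map $B_i$ bijectively onto $B_{i+1}$. Then $h=g_k\cdots g_1$ is injective on $B_1$, and by Lemma \ref{LEM:absorb} the set
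$$\rho=\{u\in\Oo:u\S\subseteq\M\}$$
contains $h\S$. Clearly $\C$ preserves $\rho$. So does $\S$, because $\gamma u\sigma=(u\sigma\gamma)^\gamma$ for $\gamma,\sigma\in\S$. For each union $T$ of two blocks, take $\sigma_T\in\S$ mapping $T$ onto $B_1$. The finitely many functions $h\sigma_T\in\rho$ separate the points of $X$, so $\id\in\rho$ by Lemma \ref{LEM:full}. Thus $\S\subseteq\C$, and $\C=\O$.
\end{proof}

\begin{prop}\label{PROP:small}
Let $\C$ be a symmetric clone with $\cl{\C\cup\S}=\O$. If $\C\uo\subseteq\D_\kappa$, then $\C\subseteq\pol(\D_\lambda)$ for $\lambda=1$ or for some infinite $\lambda\leq\kappa$.
\end{prop}
\begin{proof}
Set $\M=\C\uo$, and let $\lambda$ be least among $1$ and the infinite cardinals such that $\M\subseteq\D_\lambda$. Then $\M^*\subseteq\D_\lambda$. Since $\C$ preserves $\M^*$, it suffices to prove equality. This is clear for $\lambda=1$, so let $\lambda$ be infinite. Every member of $\D_\lambda$ is pieced together from $\id$ and a function with fewer than $\lambda$ values. We therefore only have to show that the latter functions are in $\M^*$.

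Let $\rho$ be the set of members of $\M^*$ with small range. It is symmetric and preserved by $\C$. Given $u\in\rho$ and $\sigma\in\S$, choose $\tau\in\S$ with small support which agrees with $\sigma$ on $u[X]$. Then $\sigma u$ agrees with $u^\tau$ outside $\supp(\tau)$, so $\sigma u\in\rho$. By Lemma \ref{LEM:full}, all operations preserve $\rho$. Together with symmetry, this gives
\begin{equation}\label{EQ:rho}
\Oo\rho\,\S\subseteq\rho.
\end{equation}
As $\lambda>1$, the support of some $g\in\M$ contains a large and co-large set $Y$. If $\gamma\in\S$ interchanges $Y$ and $X\sm Y$, then the function equal to $g$ on $Y$ and to $g^\gamma$ on $X\sm Y$ is in $\rho$. So $\rho$ is non-empty and contains the constant functions. It follows that all functions with finite range are in $\M^*$.

Now let $\aleph_0\leq\mu<\lambda$. We claim that some $w\in\rho$ has at least $\mu$ large fibres. Take $g\in\M\sm\D_\mu$, and let $u$ agree with $g$ on $\supp(g)$ and be constant elsewhere. Then $u\in\rho$, and since $g\notin\D_\mu$, the function $u$ takes at least $\mu$ values on every co-small set. Let $L$ be the set of points with large preimage under $u$. If $|L|\geq\mu$ we take $w=u$, so assume $|L|<\mu$. For a cardinal $\theta<\kappa$ set
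$$V_\theta=\{y\in X:\theta<|u\inv[\{y\}]|<\kappa\}.$$
As the range of $u$ is small, the union of its fibres of size at most $\theta$ is small. Thus $u\inv[L\cup V_\theta]$ is co-small, whence $|V_\theta|\geq\mu$. Also $|V_\theta|\geq\cf\kappa$, for otherwise $u\inv[V_\theta]$ would be small and $u\inv[L]$ co-small. Since $V_\theta$ is small, $\kappa$ is singular. Fix cardinals $\theta_j<\kappa$, $j<\cf\kappa$, with supremum $\kappa$. Each $V_{\theta_j}$ has at least $\mu\cdot\cf\kappa$ elements, so we can recursively choose pairwise distinct points $y_{i,j}\in V_{\theta_j}$ for $i<\mu$ and $j<\cf\kappa$. If $v\in\Oo$ maps each $y_{i,j}$ to $y_{i,0}$, then $w=vu$ proves the claim.

Finally, let $t\in\Oo$ have at most $\mu$ values, and let $Y$ be co-large. There is an injection from $Y$ to $X$ with co-large range which maps distinct fibres of $t\rest_Y$ into distinct large fibres of $w$. Extend it to $\sigma\in\S$. For a suitable $v'\in\Oo$, the function $t$ agrees on $Y$ with $v'w\sigma$, which is in $\rho$ by \eqref{EQ:rho}. As $X$ is the union of two co-large sets, $t\in\M^*$.
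\end{proof}

It remains to compare the clones $\pol(\D_\lambda)$. A set $B$ as in the definition of $\D_\lambda$ will be called a \emph{witness} for $g\in\D_\lambda$. Finitely many members of $\D_\lambda$ always have a common witness. If $B$ is a witness for $g$ and $h$, then $B\cup g[B]$ is one for $gh$. So $\D_\lambda$ is a symmetric monoid, and $\pol(\D_\lambda)$ is a symmetric clone whose unary part is $\D_\lambda$. For the rest of this section, fix an involution $\alpha\in\S$ without fixed points. Note that $\alpha\notin\D_\kappa$.

\begin{lem}\label{LEM:generate}
Let $\lambda=1$ or $\aleph_0\leq\lambda\leq\kappa$. Then $\cl{\pol(\D_\lambda)\cup\{\alpha\}}=\O$, but $\pol(\D_\lambda)$ is not precomplete.
\end{lem}
\begin{proof}
Given $t\in\On$, define
$$
f(x_1,y_1,\ldots,x_n,y_n)=
\begin{cases}
t(x_1,\ldots,x_n),&y_i=\alpha(x_i)\text{ for all }i,\\
x_1,&\text{otherwise.}
\end{cases}
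$$
Then $t\in\cl{\{f,\alpha\}}$. Let $|B|<\lambda$ and $x\notin B\cup\alpha[B]$, so that $\alpha(x)\notin B\cup\{x\}$. A tuple from $(B\cup\{x\})^{2n}$ in which $x$ occurs falls under the second case. Hence $f$ maps $(B\cup\{x\})^{2n}$ into $f[B^{2n}]\cup B\cup\{x\}$. Since $|f[B^{2n}]\cup B|<\lambda$, this shows that $f\in\pol(\D_\lambda)$.

For the second statement, let $Y$ be large and co-large. The set $\{g\rest_Y:g\in\D_\lambda\}$ is preserved by $\pol(\D_\lambda)$ and by $\Sym(X\sm Y)$, but not by $\alpha$. So $\pol(\D_\lambda)$ and $\Sym(X\sm Y)$ generate a proper clone, and this clone is strictly larger than $\pol(\D_\lambda)$ because $\Sym(X\sm Y)\nsubseteq\D_\kappa$.
\end{proof}

\begin{lem}\label{LEM:inclusions}
If $\aleph_0\leq\lambda\leq\cf\kappa$, then $\pol(\D_\lambda)\subseteq\pol(\D_{\cf\kappa})$. If $\cf\kappa<\lambda\leq\kappa$, then $\pol(\D_\lambda)\subseteq\pol(\D_\kappa)$.
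\end{lem}
\begin{proof}
Let $f\in\pol(\D_\lambda)$ be $n$-ary. By a \emph{section over} $B\subseteq X$ we mean a unary function obtained by filling each argument of $f$ either with the variable $x$ or with an element of $B$. There are at most $(|B|+1)^n$ sections over $B$. All sections lie in $\D_\lambda$, since $\id$ and the constants do. If $B$ is a common witness for $g_1,\ldots,g_n$, then at almost every point $f(g_1,\ldots,g_n)$ agrees with some section over $B$.

Suppose that $\lambda\leq\cf\kappa$, and let $g_1,\ldots,g_n\in\D_{\cf\kappa}$ have the common witness $B$. There are fewer than $\cf\kappa$ sections over $B$. Choose a witness for each of them. The union of these witnesses has fewer than $\cf\kappa$ elements, and the union of the corresponding small sets of exceptional points is small. Hence $f(g_1,\ldots,g_n)\in\D_{\cf\kappa}$.

Now suppose that $\lambda>\cf\kappa$, so that $\kappa$ is singular. We claim that there is $\theta<\kappa$ with $|s[\supp(s)]|\leq\theta$ for all sections $s$ over $X$. Otherwise these cardinals are unbounded in $\kappa$ already for the sections over some set $B$ with $|B|\leq\cf\kappa$. By recursion on $\xi<\kappa$, choose a section $s_\xi$ over $B$ with $|s_\xi[\supp(s_\xi)]|>|\xi|+\aleph_0$, and then $x_\xi\in\supp(s_\xi)$ such that $s_\xi(x_\xi)$ differs from $s_\xi(x_\eta)$ and from $s_\eta(x_\eta)$ for all $\eta<\xi$. The points $x_\xi$ are pairwise distinct, and so are the values $s_\xi(x_\xi)$. We can therefore define $g_1,\ldots,g_n\in\Oo$ such that $g_i(x)\in B\cup\{x\}$ for all $x$ and
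$$f(g_1,\ldots,g_n)(x_\xi)=s_\xi(x_\xi)\quad\text{for all }\xi<\kappa.$$
Then all $g_i$ are in $\D_\lambda$, whereas $f(g_1,\ldots,g_n)\notin\D_\kappa$. This contradiction proves the claim.

If now $g_1,\ldots,g_n\in\D_\kappa$ have the common witness $B$, then by the claim the union of the sets $s[\supp(s)]$, for $s$ a section over $B$, is small. It is a witness for $f(g_1,\ldots,g_n)\in\D_\kappa$.
\end{proof}

\begin{lem}\label{LEM:incomparable}
If $\lambda<\mu$ are in $\{1,\cf\kappa,\kappa\}$, then neither of $\pol(\D_\lambda)$ and $\pol(\D_\mu)$ contains the other.
\end{lem}
\begin{proof}
A unary function with exactly $\lambda$ fibres, all of them large, is in $\D_\mu\sm\D_\lambda$. So it remains to find $f\in\pol(\D_\lambda)\sm\pol(\D_\mu)$.

If $\lambda=1$, set $f(x,x)=x$, and $f(x,y)=\alpha(x)$ for $x\neq y$. Then $f\in\pol(\D_1)$. For a constant function $c$ we have $\id,c\in\D_\mu$ but $f(\id,c)\notin\D_\mu$.

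Otherwise $\lambda=\cf\kappa<\kappa=\mu$. Let $e\in\Oo$ have $\cf\kappa$ fibres, all of them small. Set $f(x,y)=\alpha(x)$ if $y=e(x)$, and $f(x,y)=x$ otherwise. Since $e\in\D_\kappa$ and $f(\id,e)=\alpha$, we have $f\notin\pol(\D_\kappa)$. If $|B|<\cf\kappa$, then $e[X]\cup e\inv[B]$ is small. For $x$ outside this set, any $a,b\in B\cup\{x\}$ with $b=e(a)$ both lie in $B$. Hence $f$ maps $(B\cup\{x\})^2$ into $\alpha[B]\cup B\cup\{x\}$, and so $f\in\pol(\D_{\cf\kappa})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:dualAtoms}]
The listed clones are symmetric and do not contain $\alpha$. By Propositions \ref{PROP:large} and \ref{PROP:small} and Lemma \ref{LEM:inclusions}, every symmetric clone $\C\neq\O$ with $\cl{\C\cup\S}=\O$ lies in one of them. This proves the last statement of the theorem.

If $\C\nsupseteq\S$ is a dual atom of $Cl_{sym}(X)$, then the larger symmetric clone $\cl{\C\cup\S}$ is $\O$. So $\C$ is contained in, and hence equal to, a listed clone. Conversely, let $\C\neq\O$ be a symmetric clone containing a listed clone. By Lemma \ref{LEM:generate} we have $\cl{\C\cup\S}=\O$, so $\C$ is also contained in a listed clone. By Lemma \ref{LEM:incomparable} the two listed clones coincide. Thus the listed clones are dual atoms of $Cl_{sym}(X)$. Lemma \ref{LEM:incomparable} gives their number, and by Lemma \ref{LEM:generate} they are not precomplete.
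\end{proof}

\section{Normalizers of precomplete clones: The proofs of Theorems \ref{THM:two} and \ref{THM:groups}}

In this section $\C$ is a clone which need not be symmetric. We set
$$\M=\C\uo\quad\text{and}\quad\N=\{u\in\Oo:vu\in\M\text{ for all }v\in\Oo\}\subseteq\M.$$
Our aim will be to find finitely many members of $\N$ which separate the points of $X$.

\begin{lem}\label{LEM:one}
Let $\alpha\in\S$ normalize $\C$, let $A=\supp(\alpha)$, and assume $\cl{\C\cup\{\alpha\}}=\O$.
\begin{enumerate}
\item For every $t\in\On$ there are $k\geq0$ and $h\in\C$ such that
$$t(x_1,\ldots,x_n)=h(x_1,\alpha(x_1),\ldots,\alpha^k(x_1),\ldots,x_n,\alpha(x_n),\ldots,\alpha^k(x_n)).$$
In particular, $t$ agrees on $(X\sm A)^n$ with a member of $\C$.
\item Every operation preserves $\N$. Moreover, $\N$ contains every $u\in\M$ for which $u\alpha=u$ or $\alpha u=u$.
\item If $u\in\N$ and $w\in\M\cup\{\alpha\}$, then $uw\in\N$.
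\item If some member of $\N$ has large range, then some member of $\N$ is injective on $X\sm A$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The set of $n$-ary operations of this form contains the $n$-ary projections. It is preserved by $\C$, since $k$ can be increased by adding fictitious variables, and it is preserved by $\alpha$ because of \eqref{EQ:push}. By Lemma \ref{LEM:full} it equals $\On$. For the second claim, identify variables in $h$.

(2) Let $\rho=\{u\in\Oo:\alpha^iu\in\M\text{ for all }i\geq0\}$. This set is preserved by $\alpha$, and by \eqref{EQ:push} also by $\C$, hence by all operations. As $\rho\subseteq\M$, it follows that $\rho\subseteq\N$. The reverse inclusion is obvious, so $\rho=\N$. If $u\in\M$ and $u\alpha=u$, then $\alpha^iu=u^{\alpha^i}\in\M$ for all $i$. If $u\in\M$ and $\alpha u=u$, then $\alpha^iu=u\in\M$ for all $i$.

(3) This is clear for $w\in\M$. For $w=\alpha$, note that $vu\alpha=\alpha\inv(\alpha vu)\alpha\in\M$ for all $v\in\Oo$.

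(4) If $u\in\N$ has large range, choose $s\in\Oo$ such that $us$ is injective. By (1), some $w\in\M$ agrees with $s$ on $X\sm A$, and $uw\in\N$ by (3).
\end{proof}

In the next two lemmas we assume the hypotheses of Theorem \ref{THM:two}, and write $A=\supp(\alpha)$ and $B=\supp(\beta)$. Thus $A\cap B=\emptyset$, and Lemma \ref{LEM:one} applies to both $\alpha$ and $\beta$.

\begin{lem}\label{LEM:agree}
Suppose that two functions $u,v\in\M$ differ on a large set, and that they agree on $A$ or agree on $B$. Then $\N$ contains a surjection.
\end{lem}
\begin{proof}
We may assume that $u$ and $v$ agree on $A$. Then $Y=\{x:u(x)\neq v(x)\}$ is a large subset of $X\sm A$.

We first construct a surjective $f\in\C$ which is constant on the diagonal. Choose $c\in X$ and a binary $t\in\O$ with $t[Y^2]=X$ and $t(x,x)=c$ for all $x$. By Lemma \ref{LEM:one}(1) for $\alpha$, some $g\in\C$ agrees with $t$ on $(X\sm A)^2$. Then $g$ is surjective, and the function $p(x)=g(x,x)$ is constant on $B$, so that $p\beta=p$. The conjugates $g_i=g^{\beta^i}\in\C$ are therefore surjective and satisfy $g_i(x,x)=\beta^ip(x)$. By Lemma \ref{LEM:one}(1) for $\beta$, there is $h\in\C$, necessarily surjective, with
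$$t(x,y)=h(x,\beta(x),\ldots,\beta^k(x),y,\beta(y),\ldots,\beta^k(y)).$$
Let $f$ be obtained by substituting $g_0,\ldots,g_k,g_0,\ldots,g_k$ into $h$, using two new variables for each of the $2k+2$ arguments. Then $f\in\C$ is surjective, and $f(x,\ldots,x)=t(p(x),p(x))=c$ for all $x$.

Let $n$ be the arity of $f$, and consider
$$\rho=\{(u_1\rest_Y,\ldots,u_n\rest_Y):u_1,\ldots,u_n\in\M\text{ and }u_1\rest_A=\cdots=u_n\rest_A\}$$
as a subset of $X^I$, where $I=\{1,\ldots,n\}\times Y$. It is preserved by $\C$. It is also preserved by $\alpha$: if the $u_i$ agree on $A$, then so do the $u_i^\alpha$, and $u_i^\alpha$ equals $\alpha u_i$ on $Y$. The tuple $(\id,\ldots,\id)$ separates $(i,y)$ from $(j,y')$ whenever $y\neq y'$. The tuple with $v$ in place $i$ and $u$ in all other places separates $(i,y)$ from $(j,y)$ for all $j\neq i$ and $y\in Y$. Hence $\rho=X^I$ by Lemma \ref{LEM:full}.

In particular there are $u_1,\ldots,u_n\in\M$ which agree on $A$ and for which $(u_1,\ldots,u_n)$ maps $Y$ onto $X^n$. The function $f(u_1,\ldots,u_n)\in\M$ is surjective and constant on $A$. It lies in $\N$ by Lemma \ref{LEM:one}(2).
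\end{proof}

\begin{lem}\label{LEM:largeRange}
Some member of $\N$ has large range.
\end{lem}
\begin{proof}
The set $X\sm B$ is a union of orbits of $\alpha$, and $X\sm A$ is a union of orbits of $\beta$, where fixed points count as orbits.

\textbf{Case 1.} There are $\kappa$ orbits of $\alpha$ in $X\sm B$, or $\kappa$ orbits of $\beta$ in $X\sm A$; say the former holds. By Lemma \ref{LEM:one}(1) for $\beta$, there is $u\in\M$ whose restriction to $X\sm B$ has these orbits as its fibres. Then $u$ has large range. As $\alpha$ fixes $B$ pointwise, we have $u\alpha=u$, and so $u\in\N$.

\textbf{Case 2.} Both numbers of orbits are less than $\kappa$. The orbits in question are countable and cover $X$. Hence $\kappa=\aleph_0$, there are only finitely many such orbits, and one of them is infinite. So $A$ or $B$ is infinite; say $B$ is. By Lemma \ref{LEM:agree}, it is enough to refute the assumption that any two members of $\M$ which agree on $A$, or agree on $B$, differ at only finitely many points.

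Make this assumption, and let $W=\{w\in\M:w[B]\subseteq B\}$. By Lemma \ref{LEM:one}(1) for $\alpha$, every map from $B$ to $B$ extends to a member of $W$, so $W$ is uncountable. Every $w\in W$ agrees with $w^\alpha\in\M$ on $B$, and therefore $w\alpha(x)=\alpha w(x)$ for all but finitely many $x$. If $a$ lies in an infinite orbit of $\alpha$, then the sequence $(\alpha^{-i}w\alpha^i(a))_{i\in\mathbb Z}$ thus changes its value only finitely often. There are countably many such sequences in $X$, and this sequence determines $w$ on the orbit of $a$. On a finite orbit there are also only countably many possibilities for $w$. Since $A$ consists of finitely many orbits of $\alpha$, the set $\{w\rest_A:w\in W\}$ is countable. By our assumption, each of its elements has only countably many extensions in $\M$. So $W$ is countable, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:two}]
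By Lemmas \ref{LEM:largeRange} and \ref{LEM:one}(4), there are $p,q\in\N$ such that $p$ is injective on $X\sm A$ and $q$ is injective on $X\sm B$. By Lemma \ref{LEM:one}(3), also $q\alpha\in\N$. Suppose that none of $p,q,q\alpha$ separates the distinct points $x,y$. Then one of the two points is in $A$ and the other is in $B$; say $x\in A$ and $y\in B$. As $\alpha(y)=y$, we get
$$q(\alpha(x))=q(\alpha(y))=q(y)=q(x).$$
This is impossible, since $x$ and $\alpha(x)$ are distinct elements of $X\sm B$. So the three functions separate the points of $X$, and $\N=\Oo$ by Lemmas \ref{LEM:one}(2) and \ref{LEM:full}. In particular $\alpha\in\C$, whence $\C=\O$.
\end{proof}

Any two transpositions of a three-element set have intersecting supports, so this case of Theorem \ref{THM:groups} needs its own argument.

\begin{lem}\label{LEM:three}
If $\C$ is precomplete and normalized by $\Sym(A)$, where $|A|=3$, then $\Sym(A)\subseteq\C$.
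\end{lem}
\begin{proof}
Suppose not. The three transpositions in $\Sym(A)$ are conjugate in this group and generate it. So none of them is in $\C$, and Lemma \ref{LEM:one} applies to each. Set $R=X\sm A$. By part (1) of that lemma, for every $a\in A$ there is $u_a\in\M$ which fixes $R$ pointwise and maps $a$ into $R$. If $u\in\M$ fixes $R$ pointwise and takes the value $a\in A$, then $u_au$ fixes $R$ pointwise and maps fewer points into $A$ than $u$ does. Starting with $\id$, we thus arrive at $u\in\M$ with range $R$. By part (2), $u\in\N$, and so $\C$ contains the constant functions. By part (4), for every $c\in A$ there is $p_c\in\N$ which is injective on $R\cup\{c\}$.

Consider the equivalence relation whose only class with more than one element is $A$. It is preserved by $\Sym(A)$ but not by $\O$, and hence not by $\C$. Changing one argument at a time and substituting constants for the others, we see that some $w\in\M$ does not preserve it. That is, there are $a,b\in A$ such that $w(a)$ and $w(b)$ are distinct and not both in $A$. By conjugation, such a $w$ exists for any two distinct $a,b\in A$, and then one of the functions $p_cw\in\N$ separates $a$ from $b$. Together with the $p_c$, we have found finitely many members of $\N$ which separate the points of $X$. Hence $\N=\Oo$, a contradiction.
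\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:groups}]
(1) By Lemma \ref{LEM:three} we may assume $|A|\geq4$. If two permutations with disjoint supports are conjugate in $\Sym(A)$, then by Theorem \ref{THM:two} one of them is in $\C$, and hence both are. For finite $A$, this applies to all transpositions. For infinite $A$, partition $A$ into six blocks of size $|A|$; the argument then applies to all permutations supported in the union of two blocks. By Lemma \ref{LEM:blocks} for the base set $A$, every element of $\Sym(A)$ is a product of these.

(2) The set $H=\{\gamma\in G:\gamma\in\C\text{ and }\gamma\inv\in\C\}$ is a normal subgroup of $G$. Let $\alpha,\beta\in G\sm\{\id\}$ have disjoint supports. If neither were in $H$, then after replacing them by their inverses where necessary, neither would be in $\C$, contrary to Theorem \ref{THM:two}. So $H$ is non-trivial, and $H=G$.

(3) The number of conjugates of $\C$ is the index in $\S$ of the group of permutations normalizing $\C$. By the theorems of Dixon, Neumann and Thomas \cite{DNT86}, a subgroup of $\S$ contains $\Sym(A)$ for some co-small $A$ if its index is at most $\kappa$, and also if $\kappa=\aleph_0$ and its index is less than $2^{\aleph_0}$. Now apply (1). Conversely, if $X$ is countable and $\Sym(A)\subseteq\C$ for a cofinite $A$, then $\Sym(A)$ is a subgroup of countable index which normalizes $\C$.
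\end{proof}

We conclude with the example which shows that the bounds are sharp. It is a clone of monotone operations, and its precompleteness follows by the usual argument for bounded orders.

\begin{prop}\label{PROP:sharp}
For every transposition in $\S$, there is a precomplete clone which is normalized by it and does not contain it.
\end{prop}
\begin{proof}
Call the transposed points $0$ and $1$. Set $x\leq y$ iff $x=0$ or $y=1$ or $x=y$, and let $\C$ be the clone of operations which are monotone for this order. The transposition reverses the order, so it normalizes $\C$ and is not in $\C$.

Let $f\notin\C$. Since the constants are monotone, $\cl{\C\cup\{f\}}$ contains a unary $u$ with $u(a)\nleq u(b)$ for some $a\leq b$. Define monotone functions $v,w,e$ as follows: $v$ maps $0$ to $a$ and all other points to $b$; $w$ maps the points $x\geq u(a)$ to $1$ and all others to $0$; and $e$ maps $1$ to $1$ and all other points to $0$. Then $\nu=wuv$ maps $0$ to $1$ and all other points to $0$. The map $\varphi(x)=(x,\nu(x),\nu e(x))$ sends $0$ to $(0,1,1)$, sends $1$ to $(1,0,0)$, and sends any other $x$ to $(x,0,1)$. So $\varphi$ is injective, and for every $n$ the set $D=\varphi[X]^n$ is an antichain in $X^{3n}$.

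Given $t\in\On$, define $h$ on $D$ by $h(\varphi(x_1),\ldots,\varphi(x_n))=t(x_1,\ldots,x_n)$. Give $h$ the value $1$ at the tuples strictly above an element of $D$, and the value $0$ at all remaining tuples. Then $h$ is monotone, and so $t\in\cl{\C\cup\{f\}}$. Hence $\C$ is precomplete.
\end{proof}

\begin{thebibliography}{DNT86}

\bibitem[Bae34]{Bae34} R.~Baer, \emph{Die Kompositionsreihe der Gruppe aller eineindeutigen Abbildungen einer unendlichen Menge auf sich}, Studia Math. \textbf{5} (1934), 15--17.

\bibitem[DNT86]{DNT86} J.~D.~Dixon, P.~M.~Neumann and S.~Thomas, \emph{Subgroups of small index in infinite symmetric groups}, Bull. London Math. Soc. \textbf{18} (1986), 580--586.

\bibitem[Gav65]{Gav65} G.~P.~Gavrilov, \emph{On functional completeness in countably-valued logic} (Russian), Problemy Kibernet. \textbf{15} (1965), 5--64.

\bibitem[GP08]{GP08} M.~Goldstern and M.~Pinsker, \emph{A survey of clones on infinite sets}, Algebra Universalis \textbf{59} (2008), 365--403.

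\bibitem[GS02]{GS02} M.~Goldstern and S.~Shelah, \emph{Clones on regular cardinals}, Fund. Math. \textbf{173} (2002), 1--20.

\bibitem[GS09]{GS09} M.~Goldstern and S.~Shelah, \emph{Large intervals in the clone lattice}, Algebra Universalis \textbf{62} (2009), 367--374; arXiv:math/0208066.

\bibitem[Hei02]{Hei02} L.~Heindorf, \emph{The maximal clones on countable sets that include all permutations}, Algebra Universalis \textbf{48} (2002), 209--222.

\bibitem[Pin05]{Pin05} M.~Pinsker, \emph{Maximal clones on uncountable sets that include all permutations}, Algebra Universalis \textbf{54} (2005), 129--148; arXiv:math/0401103.

\bibitem[Pin06]{Pin06} M.~Pinsker, \emph{Precomplete clones on infinite sets which are closed under conjugation}, Monatsh. Math. \textbf{148} (2006), 139--152; arXiv:math/0409217.

\bibitem[SU33]{SU33} J.~Schreier and S.~Ulam, \emph{\"Uber die Permutationsgruppe der nat\"urlichen Zahlenfolge}, Studia Math. \textbf{4} (1933), 134--141.

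\end{thebibliography}

\end{document}
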